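\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bias}{bias}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Monochromatic sums and products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=M_n(\F_q)$ with $n\ge2$. We prove that for every $r$-colouring of $R$, at least $c_r|R|^2$ pairs $(x,y)$ make $x$, $y$, $x+y$, $xy$ and $yx$ the same colour, where $c_r>0$ depends on neither $n$ nor $q$. This is the analogue, for all non-commutative finite simple rings, of the theorem of Green and Sanders on prime fields. The main step is an inverse theorem for the term $x+y$.
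\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $q$ be a prime power, let $n\ge2$, and write $R=M_n(\F_q)$. These are exactly the finite simple rings that are not commutative. We look for monochromatic configurations
\begin{equation}\label{pattern}
x,\quad y,\quad x+y,\quad xy,\quad yx
\end{equation}
in $R$. Two well-studied problems meet here. One is Hindman's problem \cite{hindman} on $x,y,x+y,xy$. The other is the non-commutative Schur problem on $x,y,xy,yx$, which goes back to Bergelson and McCutcheon \cite{BM}. Their common generalisation leads to the following questions.

\begin{question}\label{q1}
If $R$ is $r$-coloured and $|R|$ is large in terms of $r$, must \eqref{pattern} be monochromatic for some $x,y$ with $xy\ne yx$?
\end{question}

\begin{question}\label{q2}
Must \eqref{pattern} be monochromatic for a positive proportion of all pairs $(x,y)$?
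\end{question}

Restricting the colouring to a subfield answers neither question, since it produces only commuting pairs. Our main theorem answers both.

\begin{thm}\label{thm:main}
For every $r$ there is $c_r>0$ with the following property. For all $n\ge2$, all $q$ and every $r$-colouring of $R=M_n(\F_q)$, at least $c_r|R|^2$ pairs $(x,y)$ make \eqref{pattern} monochromatic.
\end{thm}

The proportion of pairs that commute tends to zero as $|R|\to\infty$, for instance by Lemma \ref{lem:image}. So the theorem covers Question \ref{q1} as well as Question \ref{q2}.

The five terms are linked by the identity $(x+y)^2=x^2+y^2+xy+yx$. Our second theorem says that this identity and linearity account for all the ways in which $x+y$ can correlate with the other terms. Fix a non-trivial additive character $\psi$ of $\F_q$ and put $e(z)=\psi(\tr z)$ for $z\in R$. Call $\phi:R\to S^1$ an \emph{admissible character} if there are $\xi,\xi'\in R$ with
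\begin{equation}\label{admissible}
\phi(x+y)=\phi(x)\phi(y)e(\xi xy)e(\xi'yx)\qquad\text{for all }x,y\in R.
\end{equation}
For odd $q$ these are the functions $z\mapsto e(\xi z^2+\eta z)$. Write $G=GL_n(\F_q)$.

\begin{thm}\label{thm:inverse}
For every $\delta>0$ there is $\epsilon>0$, independent of $n\ge 2$ and $q$, with the following property. If $f,g_1,\dots,g_4:R\to\C$ are bounded by $1$ and
\[
\big|\E_{x,y\in G}f(x+y)g_1(x)g_2(y)g_3(xy)g_4(yx)\big|\ge\delta,
\]
then $|\E_{z\in R}f(z)\ol{\phi(z)}|\ge\epsilon$ for some admissible character $\phi$.
\end{thm}

Theorem \ref{thm:main} has no density version. The set of $z$ with $\arg e(z)\in[2\pi/3,4\pi/3)$ has density at least $1/4$ and is sum-free. The theorem also fails for general finite rings. In $\F_2^m$, colour an element according to whether more than $3m/8$ of its coordinates are $1$. Then $x$ and $xy$ have different colours for almost all pairs.

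The closest earlier result is that of Green and Sanders \cite{GS}, who found $c_rp^2$ monochromatic quadruples $x,y,x+y,xy$ in every $r$-colouring of $\F_p$. Bowen and Sabok \cite{BS} found such a quadruple in $\mathbb Q$, and Alweiss \cite{alweiss} extended this to any number of variables. A proof of Hindman's conjecture in $\mathbb N$ was recently given by OpenAI \cite{openai}. On the non-commutative side, Bergelson and Tao \cite{BT} counted quadruples $x,y,xy,yx$ in dense subsets of quasirandom groups, and Austin \cite{austin} made their result quantitative. Sanders \cite{sanders} treated colourings of general finite groups. We have not seen the five-term questions in print, and we know of no earlier proof of Theorem \ref{thm:main} even with $yx$ omitted. We treat only two variables, and our proof uses an ultraproduct, so it gives no explicit value for $c_r$.

As in \cite{GS}, the proof is divided into a \emph{regularity lemma}, a \emph{counting lemma} and a \emph{Ramsey lemma}. Most of the work is in the first. When $q$ is large we use the substitution $(x,y)\mapsto(tx,t^{-1}y)$ for scalars $t$, which fixes both products. When $q$ is bounded there are too few scalars, and we use left and right multiplication by $SL_n(\F_q)$ to lower the degree of a polynomial phase. After preparations in \S\S\ref{sec:count}, \ref{sec:limit}, we deduce the theorems from the three lemmas in \S\ref{sec:main}. The lemmas are proved in \S\S\ref{sec:reg}, \ref{sec:counting}, \ref{sec:ramsey}.

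\subsection*{Notation}
We write $\E_{x\in X}$ for the average over $X$, with $X=R$ unless otherwise indicated. Put $S=SL_n(\F_q)$, and note that $|G|\ge|R|/4$. Fix a subfield $E\subset R$ of order $q^n$ containing the scalars. Left and right multiplication are written $\lambda_a(x)=ax$ and $\rho_a(x)=xa$, and square brackets denote commutators of maps. We put $\Delta_hf(x)=f(x+h)\ol{f(x)}$. The symbols $O$, $o$ and $\ll$ have their usual meanings.

\section{Counting solutions}\label{sec:count}
For $f:R\to\C$ and a quadruple $\bg=(g_1,\dots,g_4)$ of functions on $G$, let
\[
T(f;\bg)=\E_{x,y\in G}f(x+y)g_1(x)g_2(y)g_3(xy)g_4(yx).
\]
In this section all five functions are bounded by $1$. Extending the $g_i$ by zero, we may average over $R^2$ at the cost of a factor of at most $16$.

\subsection*{Norms and polynomial phases}
The Fourier transform is $\widehat f(\xi)=\E_xf(x)\ol{e(\xi x)}$, and the Gowers norms are given by
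\[
\|f\|_{U^d}^{2^d}=\E_{x,h_1,\dots,h_d}\Delta_{h_1}\cdots\Delta_{h_d}f(x).
\]
For $F:R^2\to\C$, let $\|F\|_{\rm cut}$ be the supremum of $|\E_{x,y}F(x,y)\alpha(x)\alpha'(y)|$ over functions $\alpha,\alpha'$ bounded by $1$. By Cauchy--Schwarz,
\[
\|F\|_{\rm cut}^4\le\|F\|_\square^4:=\E_{y,k}\big|\E_xF(x,y+k)\ol{F(x,y)}\big|^2.
\]

A \emph{$d$-linear form} will mean a map $M:R^d\to S^1$ which is an additive character in each variable. Its mean, written $\bias(M)$, is the probability that $M(\cdot,x_2,\dots,x_d)$ is trivial. The same description applies with any variable in place of the first. So the bias does not decrease when a variable is composed with an additive map. Every bilinear form is $e(\Phi(x)y)$ for a unique additive map $\Phi:R\to R$, and its bias is $1/|\Phi(R)|$.

A \emph{phase of degree at most $d$} is a map $\phi:R\to S^1$ whose $(d+1)$-fold derivatives are all $1$. Its $d$-fold derivative $M(h_1,\dots,h_d)$ is a symmetric $d$-linear form, which we call the \emph{form of $\phi$}. We have $\|\phi\|_{U^d}^{2^d}=\bias(M)$. When $d=2$, expanding the square gives
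\begin{equation}\label{gauss}
|\E\phi|^2\le\bias(M).
\end{equation}
Conversely, for every symmetric bilinear form $M$ there is $\phi$ with $\phi(x+y)=\phi(x)\phi(y)M(x,y)$. Indeed $M$ defines an abelian extension of $R$ by $S^1$, which splits because $S^1$ is divisible.

\begin{lem}\label{lem:image}
If $\Phi=\lambda_\xi+\rho_{\xi'}$ is not zero, then $|\Phi(R)|\ge q^{n/2}$. Hence $|\E\phi|\le q^{-n/4}$ for every admissible character $\phi\ne1$.
\end{lem}
\begin{proof}
For $c\ne0$, the images of $\lambda_c$ and $\rho_c$ have size at least $q^n$. This deals with the case where $\xi$ is scalar. Otherwise $[\Phi,\lambda_a]=\lambda_{\xi a-a\xi}$ is non-zero for some $a$, and its image has size at most $|\Phi(R)|^2$.

The form of the character in \eqref{admissible} is $e(\Phi(x)y)$. So the second claim follows from \eqref{gauss}, unless $\Phi=0$. In that case $\phi$ is a non-trivial additive character and has mean zero.
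\end{proof}

\subsection*{Norm bounds}
For $a,b\in G$, the substitution $(x,y)\mapsto(axb,b^{-1}ya^{-1})$ conjugates $xy$ by $a$ and $yx$ by $b^{-1}$. This lets us remove $g_3$ and $g_4$. Put
\[
F_{a,b}(x,y)=f(x+y)\,\ol{f(ax+ya^{-1})}\;\ol{f(xb+b^{-1}y)}\,f(axb+b^{-1}ya^{-1}).
\]

\begin{lem}\label{lem:cs}
For every subgroup $H\le G$ we have $|T(f;\bg)|^4\ll\E_{a,b\in H}\|F_{a,b}\|_{\rm cut}$.
\end{lem}
\begin{proof}
Let $U(x,y)=f(x+y)g_1(x)g_2(y)$. Then
\[
|T(f;\bg)|\ll\E_{x,y}\big|\E_{a,b\in H}U(axb,b^{-1}ya^{-1})g_3(axya^{-1})g_4(b^{-1}yxb)\big|.
\]
The factor $g_3$ does not involve $b$, and $g_4$ does not involve $a$. Two applications of Cauchy--Schwarz remove them and replace $a,b$ by pairs $a_0,a_1$ and $b_0,b_1$. Take $a_0xb_0$ and $b_0^{-1}ya_0^{-1}$ as the new $x$ and $y$, and put $a=a_1a_0^{-1}$ and $b=b_0^{-1}b_1$. The four copies of $U$ then multiply to $F_{a,b}(x,y)$ times a function of $x$ and a function of $y$, both bounded by $1$.
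\end{proof}

\begin{prop}\label{prop:u5}
We have $|T(f;\bg)|^4\ll\|f\|_{U^5}+q^{-n/2}$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cs} with $H=E^\times$. Apart from $f(x+y)$, the product $F_{a,b}(x,y)\alpha(x)\alpha'(y)$ has five factors. Each is invariant under translation by one of the subgroups
\[
\{x=0\},\qquad\{y=0\},\qquad\{y=-gxg\}\quad(g=a,\,b,\,ba)
\]
of $R^2$. Suppose that $x\mapsto x-gxg$ is invertible for these three $g$. Then $(x,y)\mapsto x+y$ maps each subgroup onto $R$. Applying Cauchy--Schwarz once along each subgroup gives $\|F_{a,b}\|_{\rm cut}\le\|f\|_{U^5}$.

For $g\in E^\times$, the eigenvalues of $x\mapsto gxg$ are $g^{q^i+q^j}$. If one of them is $1$, then $g^{1+q^k}=1$ for some $0\le k\le n/2$. This holds for $O(q^{n/2})$ elements $g$. Since each of $a,b,ba$ is uniformly distributed on $E^\times$, the result follows.
\end{proof}

For a $d$-linear form $M$ with $d\ge2$, write
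\[
M^{a,b}(x_1,\dots,x_{d-1},y)=M(ax_1b,\dots,ax_{d-1}b,b^{-1}ya^{-1}).
\]

\begin{prop}\label{prop:phase}
If $\phi$ is a phase of degree at most $d$ with form $M$, where $d\ge2$, then
\[
|T(\phi;\bg)|^4\ll\E_{a,b\in S}\bias\big(M^{a,b}\,\ol{M^{a,1}}\;\ol{M^{1,b}}\,M\big)^{1/2^d}.
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cs} with $H=S$, and write $F=F_{a,b}$. Monotonicity of the Gowers norms and H\"older's inequality give
\[
\|F\|_\square^{2^d}\le\E_{y,k}\big\|F(\cdot,y+k)\ol{F(\cdot,y)}\big\|_{U^{d-1}}^{2^{d-1}}.
\]
On the right, $F$ is differentiated $d-1$ times in $x$ and once in $y$. The result is the bias in the statement.
\end{proof}

\subsection*{Large fields}
The next proof starts from the scaling symmetry used in \cite{GS}. It then follows the pattern of the $U^3$ inverse theorem of Gowers \cite{gowers} and Green and Tao \cite{GT}, including the symmetry argument of \cite{GT}. Invariance under scalars takes the place of Freiman's theorem.

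\begin{prop}\label{prop:large}
If $|T(f;\bg)|\ge\delta$ and $q$ is large enough in terms of $\delta$, then $|\E f\ol\phi|\gg_\delta1$ for some phase $\phi$ of degree at most $2$.
\end{prop}
\begin{proof}
Implied constants may depend on $\delta$, and $o(1)$ refers to $q\to\infty$, uniformly in $n$. The variable $t$ runs over $\F_q^\times$. A \emph{cone} is a subset of $R\setminus\{0\}$ invariant under $\F_q^\times$.

\emph{Step 1: a homogeneous frequency map.} Let $m(h,\xi)=|\widehat{\Delta_hf}(\xi)|^2$, so that $\sum_\xi m(h,\xi)\le1$. The function
\[
C(h,k)=\E_z\Delta_h\Delta_kf(z)=\sum_\xi m(h,\xi)e(\xi k)
\]
is symmetric in $h$ and $k$. The substitution $(x,y)\mapsto(tx,t^{-1}y)$ fixes $xy$ and $yx$, so Cauchy--Schwarz gives
\[
\E_t\big\|f(x+y)\ol{f(tx+t^{-1}y)}\big\|_\square^4\gg1.
\]
If $t^2\ne1$, the two arguments of $f$ are independent, and the fourth power of the norm equals
\[
\E_{h,k}C(h,k)\ol{C(th,t^{-1}k)}=\E_h\sum_\xi m(h,\xi)m(th,t\xi).
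\]
Put $\tilde m(h,\xi)=\E_tm(th,t\xi)$. It follows that $\E_h\max_\xi\tilde m(h,\xi)\gg1$. For $h\ne0$ choose a maximiser $\xi(h)$, in such a way that $\xi(th)=t\xi(h)$. There is then a cone $H$ of density $\gg1$ on which $\tilde m(h,\xi(h))\gg1$. Averaging over scalars, we get
\begin{equation}\label{cone}
\E_h1_X(h)m(h,\xi(h))\gg|X|/|R|\qquad\text{for every cone }X\subset H.
\end{equation}

\emph{Step 2: a cone on which $\xi$ respects almost all relations.} For $k,\zeta\in R$ define the cone
\[
X_{k,\zeta}=\{h\in H:\tr(\xi(h)k)=\tr(\zeta h)\}.
\]
By \eqref{cone} for $H$, the symmetry of $C$, and homogeneity of $\xi$,
\begin{align*}
1&\ll\E_{h,k}1_H(h)C(h,k)\ol{e(\xi(h)k)}\\
&=\E_k\sum_\zeta m(k,\zeta)\,\E_h1_H(h)e(\zeta h-\xi(h)k)
=\E_k\sum_\zeta m(k,\zeta)\frac{|X_{k,\zeta}|}{|R|}+o(1).
\end{align*}
So for a proportion $\gg1$ of $k$, some $X_{k,\zeta}$ has density $\gg1$.

Consider the two equations $h_1=h_2-h_3$ and $(h_1-h_2)+(h_3-h_4)=h_5-h_6$, each written as $\sum\pm h_i=0$. Call a solution in $H$ \emph{bad} if $\sigma=\sum\pm\xi(h_i)$ is non-zero. A solution in $X_{k,\zeta}$ satisfies $\tr(\sigma k)=0$, and for a given bad solution this holds for only a proportion $1/q$ of $k$. By Markov's inequality we can therefore fix $X=X_{k,\zeta}$, of density $\alpha\gg1$, in which the two equations have $o(|R|^2)$ and $o(|R|^5)$ bad solutions respectively.

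\emph{Step 3: a linear map.} Since $X$ is a cone, Parseval's identity gives $|\widehat{1_X}(\eta)|^2\le1/(q-1)$ for $\eta\ne0$. Hence all but $o(|R|)$ elements $z$ have at least $\alpha^2|R|/2$ representations $z=h-h'$ with $h,h'\in X$. For each such $z$ choose a representation independently at random and put $\Phi_0(z)=\xi(h)-\xi(h')$. Put $\Phi_0(z)=0$ elsewhere. By Step 2 there is a choice for which $\Phi_0(z+z')=\Phi_0(z)+\Phi_0(z')$ for all but $o(|R|^2)$ pairs, and $\Phi_0=\xi$ at all but $o(|R|)$ points of $X$.

The theorem of Blum, Luby and Rubinfeld \cite{BLR} says that a map between finite abelian groups which is additive on a proportion $1-o(1)$ of pairs agrees with an additive map on a proportion $1-o(1)$ of points. Let $\Phi$ be this additive map. By \eqref{cone},
\begin{equation}\label{linearfreq}
\E_hm(h,\Phi(h))\gg1.
\end{equation}
For each $t$, the subgroup $\{h:\Phi(th)=t\Phi(h)\}$ contains all but $o(|R|)$ points of $X$. If it were proper, $1_X$ would have a non-trivial Fourier coefficient of size $\alpha-o(1)$. So $\Phi$ is $\F_q$-linear.

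\emph{Step 4: symmetry.} Let $M(h,k)=e(\Phi(h)k)$. The left side of \eqref{linearfreq} is $\E_{h,k}C(h,k)\ol{M(h,k)}$. Fixing the variable $z$ in $C$ and applying Cauchy--Schwarz in $k$, we find functions $u,v$ bounded by $1$ with
\[
\big|\E_{h,h',k}u(h+k)\ol{u(h'+k)}v(h)\ol{v(h')}\,\ol{M(h-h',k)}\big|\gg1.
\]
Put $k=w-h-h'$ and fix $w$. This shows that $M(h,h')\ol{M(h',h)}$ has cut norm $\gg1$, and hence bias $\gg1$. By $\F_q$-linearity its bias is a power of $1/q$. So the bias is $1$, and $M$ is symmetric.

Let $\phi_0$ be a phase with form $M$. Then $\|f\ol{\phi_0}\|_{U^2}^4$ is the left side of \eqref{linearfreq}. So $f\ol{\phi_0}$ has a Fourier coefficient of size $\gg1$.
\end{proof}

\section{Limit rings and trigonometric polynomials}\label{sec:limit}
Fix a non-principal ultrafilter and a sequence $R_N=M_{n_N}(\F_{q_N})$ with $n_N\ge2$ and $|R_N|\to\infty$. After passing to a subsequence, we are in one of two cases:
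\begin{itemize}
\item[(A)] $q_N\to\infty$;
\item[(B)] $q_N=q$ is constant and $n_N\to\infty$.
\end{itemize}
From now on $R,G,S$ denote the ultraproducts, each with its Loeb probability measure. The facts we use about this construction are standard; see for instance \cite{BT}. An \emph{internal} set, map or function is one given by a sequence of such objects on the $R_N$. Integrals of bounded internal functions are limits of averages, and every bounded measurable function agrees almost everywhere with an internal one. Thus $T$ extends to bounded measurable functions, as an integral over $G^2$.

Phases, forms and admissible characters are always internal, and their means and biases are limits. We identify two of them if they agree for a set of $N$ in the ultrafilter.

The least dimension $D_N$ of a non-trivial representation of $SL_{n_N}(\F_{q_N})$ tends to infinity \cite{LS}. Any subset $X$ of this group with density greater than $D_N^{-1/3}$ has $X^3$ equal to the whole group \cite{gowersqr,NP}. This gives the following principle.
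\begin{equation}\label{subgroup}
\parbox{0.8\textwidth}{A subgroup of $S$ which contains an internal set of positive measure is all of $S$.}
\end{equation}

\subsection*{Negligible forms}
For additive maps, write $\Phi\equiv\Phi'$ if $\Phi-\Phi'$ has finite image. For $d$-linear forms, write $M\equiv M'$ if $\bias(M\ol{M'})>0$. When $d=2$ the two notions agree. They are equivalence relations, compatible with the group operation and with composing a variable with an additive map. We use $d\ge3$ only in case (B). There the same is true by Lovett's inequality \cite{lovett}
\[
\bias(MM')\ge\bias(M)\bias(M')
\]
for multilinear forms over a finite field.

\begin{lem}\label{lem:polar}
Assume case \textup{(B)}. Let $M$ be a $d$-linear form and let $2\le m\le d$. Write $M_a$ for the form obtained by multiplying each of the first $m$ variables on the left by $a$. Suppose that $M_a\equiv N_0N_a$ for all $a\in S$, where $N_0$ is a form and $a\mapsto N_a$ is a homomorphism from $(R,+)$ to the group of forms. Then $M\equiv1$.

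The same holds with multiplication on the right.
\end{lem}
\begin{proof}
Partition $\{1,\dots,n\}$ into twelve blocks, each of size at most $n/6$, and write $\pi_I$ for the coordinate projection onto a block $I$. We need only $m\le3$; for larger $m$, use $4m$ blocks of size at most $n/(2m)$.

Let $I_1,\dots,I_m$ be blocks, not necessarily distinct. Choose pairwise disjoint sets $J_j$ outside $\bigcup_lI_l$ with $|J_j|=|I_j|$. Let $a_j$ map the basis vectors indexed by $J_j$ bijectively to those indexed by $I_j$, and kill the others. Then
\[
a_ja_l=0\ \text{ for all }j,l,\qquad a_ja_l^{\rm T}=0\ \text{ for }j\ne l,\qquad a_ja_j^{\rm T}=\pi_{I_j}.
\]
In particular $1+\sum_j\omega_ja_j\in S$ for every $\omega\in\{0,1\}^m$. Take the alternating product of the hypothesis over these $2^m$ elements. Since $m\ge2$, the right side cancels, leaving
\[
\prod_{\sigma\in\mathrm{Sym}(m)}M(a_{\sigma(1)}x_1,\dots,a_{\sigma(m)}x_m,x_{m+1},\dots,x_d)\equiv1.
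\]
Replace $x_j$ by $a_j^{\rm T}x_j$ for $j\le m$. Only the identity permutation survives, so
\[
M(\pi_{I_1}x_1,\dots,\pi_{I_m}x_m,x_{m+1},\dots,x_d)\equiv1.
\]
Multiplying over all choices of blocks gives $M\equiv1$. The last claim follows by transposing.
\end{proof}

\subsection*{Trigonometric polynomials}
The admissible characters form a group $\Gamma$, which contains the additive characters. By Lemma \ref{lem:image} it is an orthonormal system in $L^2(R)$.

\begin{defn}
A \emph{trigonometric polynomial} is a finite linear combination of elements of $\Gamma$. We write $\cB$ for the $\sigma$-algebra generated by $\Gamma$. A \emph{Bohr set} is a set
\[
\{z\in R:|\phi(z)-1|<\eta\text{ for all }\phi\in\Sigma\},
\]
where $\Sigma\subset\Gamma$ is finite and $\eta>0$ is real.
\end{defn}

Trigonometric polynomials are dense in $L^2(\cB)$. By orthonormality, the distribution of $(\phi)_{\phi\in\Sigma}$ is Haar measure on a closed subgroup of a torus. Hence every Bohr set has positive measure.

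We need two conditional expectations. On internal functions they are given by
\[
f^\circ(z)=\E_{s\in S}f(sz),\qquad f^\natural(z)=\E_{a\in G}f(aza^{-1}).
\]
Both commute with restriction to $G$. On $G$, the function $f^\circ$ depends only on the determinant, and so $(f^\natural)^\circ=f^\circ$ there.

\begin{lem}\label{lem:flat}
If $f\in L^\infty(\cB)$, then $f^\natural\in L^\infty(\cB)$, and $f^\circ=\int_Rf$ almost everywhere.
\end{lem}
\begin{proof}
By density it is enough to treat $f=\phi\in\Gamma\setminus\{1\}$. The conjugates $\phi(aza^{-1})$ are admissible. If there are finitely many of them, $\phi^\natural$ is a trigonometric polynomial. Otherwise the stabiliser of $\phi$ in $G$ has measure zero, and $\|\phi^\natural\|_2=0$ by Lemma \ref{lem:image}.

Now suppose that $\|\phi^\circ\|_2^2=\E_{s\in S}\E_z\phi(sz)\ol{\phi(z)}$ is positive. Let $M(x,y)=e(\xi xy+\xi'yx)$ be the form of $\phi$. By \eqref{gauss} and \eqref{subgroup},
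\begin{equation}\label{leftinv}
M(sx,sy)\equiv M(x,y)\qquad\text{for all }s\in S.
\end{equation}
We claim that $M=1$. In case (B), Lemma \ref{lem:polar} gives $M\equiv1$, and then $M=1$ by Lemma \ref{lem:image}.

In case (A), a non-zero $\F_q$-linear map has infinite image, so \eqref{leftinv} is an equality. Take $x=u\alpha$ and $y=v\beta$, where $u,v$ are independent column vectors and $\alpha,\beta$ are independent row vectors. There is $s\in S$ with $\beta su=\alpha sv=0$. Then $(sx)(sy)=(sy)(sx)=0$, so $M(x,y)=1$. The tensors $u\otimes v$ with $u,v$ independent generate the whole tensor square additively, and the same is true for $\alpha\otimes\beta$. Hence $M=1$.

So $\phi(z)=e(\eta z)$ with $\eta\ne0$. Then $\|\phi^\circ\|_2^2$ is the measure of the proper subgroup $\{s\in S:\eta s=\eta\}$. This is zero by \eqref{subgroup}, a contradiction.
\end{proof}

For a Bohr set $B$ and a measurable set $A\subset R$, define
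\[
m_B=\int_R1_B1_B^\natural=\int_R(1_B^\natural)^2>0,\qquad u_{A,B}=m_B^{-1}\big(1_{A\cap B}1_B^\natural\big)^\circ.
\]
By Lemma \ref{lem:flat} we have $u_{R,B}=1$. We think of $u_{A,B}$ as the density of $A$ near the origin, as a function of the determinant.

\section{Proof of the main theorems}\label{sec:main}
We now state the three lemmas. All functions in them are bounded and measurable.

\begin{lem}[Regularity lemma]\label{lem:reg}
We have $T(f;\bg)=T(\E(f|\cB);\bg)$.
\end{lem}

\begin{lem}[Counting lemma]\label{lem:count}
We have
\[
\int_{G^2}g_1(x)g_2(y)g_3(xy)g_4(yx)=\int_{G^2}g_1^\circ(x)\,g_2^\circ(y)\,(g_3^\natural g_4^\natural)^\circ(xy).
\]
\end{lem}

\begin{lem}[Ramsey lemma]\label{lem:ramsey}
Every finite measurable partition of $R$ has a cell $A$ with the following property. Put $F=\E(1_A|\cB)$ and $v=(1_AF)^\circ$. There is $\kappa>0$ such that every Bohr set contains Bohr sets $B,B'$ with
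\[
\int_{G^2}v(x)\,u_{A,B}(y)\,u_{A,B'}(xy)>\kappa.
\]
\end{lem}

The regularity lemma lets us replace $1_A(x+y)$ by a trigonometric polynomial. This hardly changes between $x$ and $x+y$ when $y$, $xy$ and $yx$ lie in a small Bohr set. The counting lemma reduces what remains to a problem about determinants, which the Ramsey lemma solves.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $r$. Then there are $r$-coloured rings $R_N$ in which the proportion of monochromatic configurations tends to zero. The pair $(0,0)$ always counts, so $|R_N|\to\infty$. Form the limit ring, and take $A,F,v,\kappa$ from Lemma \ref{lem:ramsey}. We shall show that $T(1_A;1_A,1_A,1_A,1_A)>0$, which is a contradiction.

Put $\epsilon=\kappa^2/4$, and choose a real trigonometric polynomial $P$ with $\|F-P\|_{L^1(R)}\le\epsilon$. By \eqref{admissible} there is a Bohr set $B_0$ such that
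\begin{equation}\label{smooth}
|P(x+y)-P(x)|\le\epsilon\qquad\text{whenever }y,xy,yx\in B_0.
\end{equation}
Take $B,B'\subset B_0$ from Lemma \ref{lem:ramsey}, and define the bounded weights
\begin{align*}
w(x,y)&=(m_Bm_{B'})^{-1}\,(1_B1_B^\natural)(y)\,1_{B'}(xy)\,1_{B'}(yx),\\
w_A(x,y)&=w(x,y)\,1_A(x)1_A(y)1_A(xy)1_A(yx).
\end{align*}
We claim that
\begin{equation}\label{marginal}
\int_{G^2}f(x)w(x,y)=\int_{G^2}f(x+y)w(x,y)=\int_Rf\qquad\text{for }f\in L^\infty(\cB).
\end{equation}
The first integral equals $\int_Rf$ by Lemmas \ref{lem:count} and \ref{lem:flat}. For the second it is enough to take $f=\phi\in\Gamma\setminus\{1\}$. By \eqref{admissible}, the integrand then has the shape in Lemma \ref{lem:count} with $g_1=\phi$. As $\phi^\circ=0$, the integral vanishes.

Use Lemma \ref{lem:reg}, then \eqref{smooth}, and apply \eqref{marginal} to $1$ and to $|F-P|$. Since $0\le w_A\le w$, we get
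\begin{align*}
\int1_A(x+y)w_A&=\int F(x+y)w_A\ge\int P(x+y)w_A-\epsilon\\
&\ge\int P(x)w_A-2\epsilon\ge\int F(x)w_A-3\epsilon.
\end{align*}
By Lemma \ref{lem:count},
\[
\int F(x)w_A=\int_{G^2}v(x)\,u_{A,B}(y)\,m_{B'}^{-1}\big((1_{A\cap B'}^\natural)^2\big)^\circ(xy).
\]
On $G$, conditional Cauchy--Schwarz and Lemma \ref{lem:flat} give
\[
(m_{B'}u_{A,B'})^2=\Big(\big(1_{A\cap B'}^\natural1_{B'}^\natural\big)^\circ\Big)^2\le m_{B'}\big((1_{A\cap B'}^\natural)^2\big)^\circ.
\]
Since $0\le v,u_{A,B}\le1$, one more application of Cauchy--Schwarz yields
\[
\int F(x)w_A\ge\int_{G^2}v(x)\,u_{A,B}(y)\,u_{A,B'}(xy)^2\ge\kappa^2.
\]
Hence $\int1_A(x+y)w_A\ge\kappa^2/4$. As $w$ is bounded, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Otherwise there is a sequence of examples with $|T(f_N;\bg_N)|\ge\delta$ in which the largest correlation of $f_N$ with an admissible character tends to zero. Additive characters are admissible and $\|f_N\|_2\gg\delta$, so Parseval's identity forces $|R_N|\to\infty$. In the limit, $\E(f|\cB)=0$ and $T(f;\bg)\ne0$. This contradicts Lemma \ref{lem:reg}.
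\end{proof}

\section{Regularity lemma}\label{sec:reg}
We first identify the phases that can contribute to $T$. In degree two this rests on a stability property of left and right multiplication.

\begin{lem}\label{lem:comm}
Let $\Phi:R\to R$ be internal and additive.
\begin{enumerate}
\item[(i)] If $[\Phi,\lambda_a]\equiv0$ for all $a\in S$, then $\Phi\equiv\rho_\xi$ for some $\xi\in R$. The same holds with left and right interchanged.
\item[(ii)] If $[[\Phi,\lambda_a],\rho_b]\equiv0$ for all $a,b\in S$, then $\Phi\equiv\lambda_\xi+\rho_{\xi'}$ for some $\xi,\xi'\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
A matrix with zero diagonal is a signed sum of four unitriangular matrices. A diagonal matrix acquires zero diagonal when multiplied by a signed cyclic permutation matrix, which may be taken in $S$. So every matrix is a signed sum of eight elements of $S$, and both hypotheses extend to all $a,b\in R$.

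(i) Let $\beta(a,x)=\Phi(ax)-a\Phi(x)$, which is additive in each variable. By considering the worst $a$ in each $R_N$, we find a real $K$ with $|\beta(a,R)|\le K$ for all $a$. Thus $\beta$ vanishes on a proportion at least $1/K$ of pairs. It follows that
\[
X=\{x:|\beta(R,x)|\le2K\}
\]
has density at least $1/(2K)$. The field $E$ is infinite, so one of its additive cosets contains two elements of $X$. Their difference $x$ is invertible, and $\beta(R,x)$ is finite. Now
\[
\Phi(z)-z\,x^{-1}\Phi(x)=\beta(zx^{-1},x),
\]
so $\Phi\equiv\rho_\xi$ with $\xi=x^{-1}\Phi(x)$. The other version follows by transposing.

(ii) Since $\lambda_a$ and $\rho_b$ commute, (i) applies to $[\Phi,\rho_b]$. Hence $[\Phi,\rho_b]\equiv\rho_{\partial b}$ for some $\partial b\in R$, and this element is unique by Lemma \ref{lem:image}. As before, the image of the difference has size bounded uniformly in $b$, so $\partial$ is internal. Uniqueness shows that $\partial$ is additive and that $\partial(bc)=(\partial b)c+b(\partial c)$.

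In each $R_N$, a derivation kills every scalar $t$, because $t=t^q$. So it is inner by the Skolem--Noether theorem. Thus $\partial b=b\xi'-\xi'b$ for some $\xi'$, that is, $\rho_{\partial b}=[\rho_{\xi'},\rho_b]$. Now apply (i), with the sides interchanged, to $\Phi-\rho_{\xi'}$.
\end{proof}

Let $\cP_d$ be the group of phases of degree at most $d$, and let $\cH_d$ be its closed span in $L^2(R)$. This is the $L^2$ space of a $\sigma$-algebra, so projection onto it preserves boundedness. In case (B) we use the inverse theorem of Tao and Ziegler \cite{TZ}. It states that a $1$-bounded function on $\F_p^m$ with $U^{d+1}$ norm at least $\delta$ has correlation $\gg_{p,d,\delta}1$ with a phase of degree at most $d$. In the limit it gives
\begin{equation}\label{tz}
f\in L^\infty(R),\quad f\perp\cH_d\quad\Longrightarrow\quad\|f\|_{U^{d+1}}=0.
\end{equation}

\begin{lem}\label{lem:dichotomy}
Let $\phi\in\cP_d$. Then $\phi$ either lies in $\cH_{d-1}$ or is orthogonal to it. If $d=2$, then $\phi$ also either lies in $L^2(\cB)$ or is orthogonal to it.
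\end{lem}
\begin{proof}
We use an argument of Bogdanov and Viola \cite{BV}. If $\chi\in\cP_d$ has non-zero mean, then
\[
\chi(x)\,\ol{\E\chi}=\E_h\ol{\Delta_h\chi(x)}.
\]
Sampling $m$ values of $h$ approximates the right side to within $m^{-1/2}$ in $L^2$. Hence $\chi\in\cH_{d-1}$. So if $\phi$ correlates with some $\gamma$ in $\cP_{d-1}$, or in $\Gamma$ when $d=2$, then $\phi\in\gamma\cH_{d-1}$. Both claims follow, since $\cH_1\subset L^2(\cB)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\phi\in\cP_d$ satisfy $T(\phi;\bg)\ne0$. If $d=2$, then $\phi\in L^2(\cB)$. If $d\in\{3,4\}$ and we are in case \textup{(B)}, then $\phi\in\cH_{d-1}$.
\end{prop}
\begin{proof}
Let $M$ be the form of $\phi$. By Proposition \ref{prop:phase}, the relation
\begin{equation}\label{double}
M^{a,b}\,\ol{M^{a,1}}\;\ol{M^{1,b}}\,M\equiv1
\end{equation}
holds on an internal set of pairs $(a,b)\in S^2$ of positive measure. For fixed $b$, it says that $a$ stabilises the class of $M^{1,b}\ol M$, so it defines a subgroup of $S$. The same is true with $a$ and $b$ interchanged. Two applications of \eqref{subgroup} show that \eqref{double} holds for all $a,b\in S$.

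Suppose first that $d\ge3$. Fix $b$ and put $M'=M^{1,b}\ol M$. Replacing $y$ by $ya$ in \eqref{double} gives
\[
M'(ax_1,\dots,ax_{d-1},y)\equiv M'(x_1,\dots,x_{d-1},ya)\qquad(a\in S).
\]
By Lemma \ref{lem:polar}, $M'\equiv1$. This means that
\[
M(x_1b,\dots,x_{d-1}b,y)\equiv M(x_1,\dots,x_{d-1},by)\qquad(b\in S),
\]
and the same lemma gives $M\equiv1$. So $\|\phi\|_{U^d}>0$. By \eqref{tz} and Lemma \ref{lem:dichotomy}, $\phi\in\cH_{d-1}$.

Now let $d=2$, and write $M(x,y)=e(\Phi(x)y)$. The form in \eqref{double} corresponds to the map $\lambda_a^{-1}\rho_b^{-1}[[\Phi,\lambda_a],\rho_b]$. By Lemma \ref{lem:comm}, $M\equiv M_0$, where $M_0(x,y)=e(\xi xy+\xi'yx)$ for some $\xi,\xi'$. Since $M$ is symmetric, $M_0(x,y)\equiv M_0(y,x)$. This says that $\lambda_{\xi-\xi'}-\rho_{\xi-\xi'}$ has finite image, so it vanishes by Lemma \ref{lem:image}. Thus $M_0$ is symmetric, and is the form of some $\phi_0\in\Gamma$. Finally
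\[
\|\phi\ol{\phi_0}\|_{U^2}^4=\bias(M\ol{M_0})>0,
\]
so $\phi\ol{\phi_0}$ correlates with an additive character. Lemma \ref{lem:dichotomy} gives $\phi\in L^2(\cB)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Fix $\bg$. Grouping the terms of $T$ by the value of $x+y$, we can write $T(f;\bg)=\langle f,\Psi\rangle$ with $\Psi\in L^\infty(R)$. We must show that $\Psi\in L^2(\cB)$.

Let $d=2$ in case (A) and $d=4$ in case (B). A bounded $f$ orthogonal to $\cH_d$ has $T(f;\bg)=0$. In case (A) this is Proposition \ref{prop:large}, and in case (B) it follows from \eqref{tz} and Proposition \ref{prop:u5}. Taking $f$ to be the component of $\Psi$ orthogonal to $\cH_d$, we see that $\Psi\in\cH_d$.

We now lower $d$ one step at a time. Suppose that $\Psi\in\cH_d$. Let $\mathcal K=\cH_{d-1}$ if $d\ge3$, and let $\mathcal K=L^2(\cB)$ if $d=2$. Write $\Psi'$ for the component of $\Psi$ orthogonal to $\mathcal K$, which again lies in $\cH_d$. Take any $\phi\in\cP_d$. If $\phi\in\mathcal K$, then $\langle\phi,\Psi'\rangle=0$. If not, then $\phi\perp\mathcal K$ by Lemma \ref{lem:dichotomy}, and so
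\[
\langle\phi,\Psi'\rangle=T(\phi;\bg)=0
\]
by Proposition \ref{prop:lower}. Hence $\Psi'=0$ and $\Psi\in\mathcal K$. After at most three steps we reach $L^2(\cB)$.
\end{proof}

\section{Counting lemma}\label{sec:counting}
Lemma \ref{lem:count} is a version for $GL_n$ of the mixing theorem of Bergelson and Tao \cite{BT}, and we prove it by Cauchy--Schwarz in the manner of Austin \cite{austin}. In this section we work in a single finite group $G=GL_n(\F_q)$, and all averages are over $G$ unless otherwise indicated. Let $D$ be the least dimension of a non-trivial representation of $S$. Schur orthogonality gives
\begin{equation}\label{schur}
\E_{s\in S}|\langle\pi(s)u,u'\rangle|^2\le\|u\|^2\|u'\|^2/D
\end{equation}
for every unitary representation $\pi$ of $S$, provided that $u$ is orthogonal to the invariant vectors.

\begin{lem}\label{lem:central}
For all but a proportion $O(n^5q^{-n/2})$ of $w\in G$, the centraliser of $w$ contains elements of every non-zero determinant.
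\end{lem}
\begin{proof}
Suppose that the characteristic polynomial of $w$ has an irreducible factor of multiplicity one. Then the centraliser contains the multiplicative group of a finite extension of $\F_q$, on which the determinant is the norm. The norm is surjective, so such $w$ are as required.

Otherwise the characteristic polynomial has the shape $P^2Q^3$, which leaves at most $nq^{n/2}$ possibilities. By Reiner's formula \cite{reiner}, the number of matrices with characteristic polynomial $\prod_iP_i^{m_i}$, where the $P_i$ are distinct and irreducible of degrees $d_i$, is
\[
q^{n^2-n}\prod_{j=1}^n(1-q^{-j})\prod_i\prod_{j=1}^{m_i}(1-q^{-jd_i})^{-1}\le q^{n^2-n}\exp\Big(4\sum_iq^{-d_i}\Big).
\]
There are at most $q^d/d$ monic irreducibles of degree $d$. So the last sum is at most $1+\log n$, and the lemma follows.
\end{proof}

Note that $n^5q^{-n/2}\to0$ as $q^n\to\infty$.

\begin{proof}[Proof of Lemma \ref{lem:count}]
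It is enough to prove the identity in finite groups with error $o(1)$, for functions bounded by $1$. Write $I$ for the left side.

We first show that $I\ll D^{-1/4}$ if $g_1^\circ=0$. Replacing $x$ by $xy^{-1}$ gives $I=\E_{x,y}g_3(x)V(x,y)$, where
\[
V(x,y)=g_2(y)g_1(xy^{-1})g_4(yxy^{-1}).
\]
Replace $y$ by $sy$, average over $s\in S$, and apply Cauchy--Schwarz. With $z=yxy^{-1}$, this yields
\[
|I|^2\le\E_{s\in S}\E_{x,y}V(x,y)\ol{V(x,sy)}=\E_{s\in S}\E_{y,z}\alpha_s(y)\alpha'_s(z)u_s(y^{-1}z).
\]
Here $\alpha_s,\alpha_s'$ are bounded by $1$, and $u_s(w)=g_1(w)\ol{g_1(ws^{-1})}$.

Apply \eqref{schur} to the left translates of $u_s-u_s^\circ$, with $y$ in one coset of $S$ at a time. This bounds the average over $y,z$ by $\|u_s^\circ\|_2+D^{-1/2}$. Next apply \eqref{schur} to right translation on each coset of $S$. As $g_1$ has mean zero on every coset, we get $\E_{s\in S}\|u_s^\circ\|_2^2\le1/D$. Hence $|I|^2\le2D^{-1/2}$.

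It follows that in general $g_1$ may be replaced by $g_1^\circ$ at a cost of $o(1)$. By symmetry $g_2$ may then be replaced by $g_2^\circ$. Putting $w=xy$, we obtain
\[
I=\E_{x,w}g_1^\circ(x)g_2^\circ(x^{-1}w)g_3(w)g_4(x^{-1}wx)+o(1).
\]
The first two factors are constant as $x$ runs over a coset of $S$. For $w$ as in Lemma \ref{lem:central}, the last factor averages to $g_4^\natural(w)$ on every such coset. After this replacement, all factors other than $g_3(w)$ are class functions of $w$, so $g_3$ may be replaced by $g_3^\natural$. Finally, the first two factors depend only on determinants, so $g_3^\natural g_4^\natural$ may be replaced by $(g_3^\natural g_4^\natural)^\circ$.
\end{proof}

\section{Ramsey lemma}\label{sec:ramsey}
We return to the limit ring. The only Ramsey theory we need is the counting form of Schur's theorem, with its usual proof.

\begin{lem}\label{lem:schur}
If $u_1,\dots,u_r:G\to[0,1]$ are measurable and sum to $1$, then for some $i$ we have
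\[
\int_{G^2}u_i(x)u_i(y)u_i(xy)>0.
\]
\end{lem}
\begin{proof}
Give $x$ the least colour $i$ with $u_i(x)\ge1/r$. Take $L$ so large that every $r$-colouring of the edges of $K_L$ has a monochromatic triangle. Choose $s_1,\dots,s_L\in G$ at random, and give the edge $jk$, where $j<k$, the colour of $s_j^{-1}s_k$. For $j<k<l$ the pair $(s_j^{-1}s_k,s_k^{-1}s_l)$ is uniformly distributed on $G^2$. So $x,y,xy$ have the same colour on a set of measure at least $L^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ramsey}]
Let $A_1,\dots,A_r$ be the cells. For each Bohr set $B$, the functions $u_{A_i,B}$ are non-negative and sum to $1$. Any two Bohr sets contain a third. So by weak compactness there is $(u_1,\dots,u_r)\in L^2(G)^r$ which, for every Bohr set $B_0$, lies in the weak closure of
\[
\{(u_{A_1,B},\dots,u_{A_r,B}):B\subset B_0\}.
\]
The $u_i$ are non-negative and sum to $1$. Choose $i$ by Lemma \ref{lem:schur}, and put $A=A_i$ and $u=u_i$.

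We claim that $u=0$ almost everywhere on $Z=\{x\in G:v(x)=0\}$. By the definition of $v$ we have $\int_Z1_AF=\int_Zv=0$. Since $F=\E(1_A|\cB)$ is positive almost everywhere on $A$, the set $A\cap Z$ is null. Therefore
\[
\int_Zu_{A,B}=m_B^{-1}\int_Z1_{A\cap B}1_B^\natural=0
\]
for every $B$, and the claim follows on passing to the weak limit. Together with the choice of $i$, it shows that
\[
2\kappa:=\int_{G^2}v(x)u(y)u(xy)>0.
\]
This integral is weakly continuous in each copy of $u$ separately. Given $B_0$, first choose $B\subset B_0$ so that the integral still exceeds $\kappa$ when $u(y)$ is replaced by $u_{A,B}(y)$. Then choose $B'\subset B_0$ so that it still exceeds $\kappa$ when $u(xy)$ is also replaced by $u_{A,B'}(xy)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alweiss} R. Alweiss, \emph{Monochromatic sums and products over $\mathbb Q$}, arXiv:2307.08901.
\bibitem{austin} T. Austin, \emph{Quantitative equidistribution for certain quadruples in quasi-random groups}, Combin. Probab. Comput. 24 (2015).
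\bibitem{BM} V. Bergelson and R. McCutcheon, \emph{Recurrence for semigroup actions and a non-commutative Schur theorem}, Contemp. Math. 215 (1998).
\bibitem{BT} V. Bergelson and T. Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. 24 (2014).
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).
\bibitem{BV} A. Bogdanov and E. Viola, \emph{Pseudorandom bits for polynomials}, SIAM J. Comput. 39 (2010).
\bibitem{BS} M. Bowen and M. Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi 12 (2024).
\bibitem{gowers} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998).
\bibitem{gowersqr} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. 17 (2008).
\bibitem{GS} B. Green and T. Sanders, \emph{Monochromatic sums and products}, Discrete Anal. (2016), Paper No. 5.
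\bibitem{GT} B. Green and T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. 51 (2008).
\bibitem{hindman} N. Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. 247 (1979).
\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974).
\bibitem{lovett} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No. 7.
\bibitem{NP} N. Nikolov and L. Pyber, \emph{Product decompositions of quasirandom groups and a Jordan type theorem}, J. Eur. Math. Soc. 13 (2011).
\bibitem{openai} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint (2026), github.com/openai/math.
\bibitem{reiner} I. Reiner, \emph{On the number of matrices with given characteristic polynomial}, Illinois J. Math. 5 (1961).
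\bibitem{sanders} T. Sanders, \emph{Schur's colouring theorem for non-commuting pairs}, Bull. Aust. Math. Soc. 100 (2019).
\bibitem{TZ} T. Tao and T. Ziegler, \emph{The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012).
\end{thebibliography}

\end{document}
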